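\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\p}{\partial}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[On the strong Eshelby conjecture]{On the strong Eshelby conjecture for eigenstrains with a double eigenvalue}
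\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong Eshelby conjecture states that an inclusion in an isotropic elastic space is an ellipsoid if a single uniform eigenstrain produces a uniform strain inside it. In three dimensions, the open case is that of an eigenstrain with eigenvalues $p,p,q$, where $p \neq q$. Let $\nu$ be the Poisson ratio. We prove the conjecture for all Lipschitz inclusions when $q=0$ or $p/q \ge (1-2\nu)/3$. This settles it for every definite eigenstrain with condition number at most $3/(1-2\nu)$. Using a Bernoulli free boundary problem, we also prove it when $p/q \le -\nu$ and the inclusion does not rotate. The other cases remain open, and we show that infinitesimal rigidity fails for a sequence of ratios decreasing to $-\nu$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We study the shape of a region in an elastic solid which undergoes a spontaneous uniform deformation and is held back by the surrounding material. Precipitates in alloys are a typical example. The displacement $U$ is governed by the system
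\begin{equation}
\nabla \cdot \mathcal{C}(\nabla^{s} U - \chi_{\Omega} E) = 0 \quad \text{in $\mR^{3}$.} \label{eq:Lame}
\end{equation}
Here $\nabla^{s}U$ is the symmetric part of $\nabla U$, the \emph{inclusion} $\Omega$ is a bounded connected open set with Lipschitz boundary, and the \emph{eigenstrain} $E \neq 0$ is a constant real symmetric matrix. The solid is homogeneous and isotropic, so that
\begin{equation*}
\mathcal{C}E = 2\mu \Big( E + \frac{\nu}{1-2\nu} (\tr E)\, \Id \Big), \qquad \mu > 0, \quad -1 < \nu < \frac{1}{2},
\end{equation*}
where $\mu$ is the shear modulus and $\nu$ is the Poisson ratio. We always take the unique solution of \eqref{eq:Lame} which vanishes at infinity and has $\nabla U \in L^{2}(\mR^{3})$.

\begin{definition*}
We call $\Omega$ an \emph{Eshelby inclusion} for $E$ if the strain $\nabla^{s}U$ is constant in $\Omega$. In this case $U$ is affine in $\Omega$. We say that the inclusion \emph{does not rotate} if in addition $\curl U = 0$ in $\Omega$.
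\end{definition*}

Eshelby \cite{Esh57} showed that an ellipsoid is an Eshelby inclusion for every $E$, and he conjectured in \cite{Esh61} that no other shape has this property. The weak form of the conjecture assumes that the strain is uniform for all $E$. Our question is the \emph{strong} form: must an Eshelby inclusion for one single $E$ be an ellipsoid?

In the plane the answer is yes \cite{Sen70}. In three dimensions, the weak form was proved by Kang and Milton \cite{KM08} and by Liu \cite{Liu08}. Both proofs go through the Newtonian potential
\begin{equation*}
N(x) = -\frac{1}{4\pi} \int_{\Omega} \frac{\rmd y}{\abs{x-y}},
\end{equation*}
which is a quadratic polynomial in $\Omega$ only when $\Omega$ is an ellipsoid, by a theorem of Dive \cite{Div31} and Nikliborc \cite{Nik32}. Ammari, Capdeboscq, Kang, Lee, Milton and Zribi \cite{ACKLMZ10} then proved the strong form when the eigenvalues of $E$ are all equal or all distinct. (Their result is phrased for an inhomogeneity under a remote load; see \cite{YHW22} for the present formulation.) What is left is the case
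\begin{equation}
E = p\,(\Id - e \otimes e) + q\, e \otimes e, \qquad \abs{e}=1, \quad p \neq q. \label{eq:E}
\end{equation}
This is the form of every non-scalar eigenstrain with tetragonal, trigonal or hexagonal symmetry.

For \eqref{eq:E}, the argument of \cite{ACKLMZ10} only shows that $e \cdot \nabla N$ is affine in $\Omega$. Liu \cite{Liu08} constructed non-ellipsoidal domains with this property, so that the analogue of the strong conjecture for the conductivity equation is false. There are also counterexamples in anisotropic elasticity \cite{YHW21}. The closest work on \eqref{eq:E} is that of Yuan, Huang and Wang \cite{YHW22}. They conclude that $\Omega$ is an ellipsoid under one of two extra hypotheses: that the strain is uniform in two different materials, or, for certain material parameters, that it equals the strain of an ellipsoid containing $\Omega$. To our knowledge, the conjecture itself was not known for any eigenstrain of the form \eqref{eq:E}.

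Our starting point is an idea of Kow, Salo and Shahgholian \cite{KSS24} from scattering theory, which builds on \cite{ACS01}. They observed that if an anisotropic obstacle does not scatter one incident wave, then the scattered field solves a Bernoulli free boundary problem. This field may a priori change sign, and information on the obstacle is obtained by proving that it does not. The same point of view applies to an Eshelby inclusion, with the interior and the exterior interchanged. Take $e=e_{3}$, and let $\ell$ be the affine function which equals $\p_{3}N$ in $\Omega$. Then $u = \ell - \p_{3}N$ satisfies
\begin{equation}
\begin{cases}
\Delta u = 0 & \text{in $\mR^{3} \setminus \overline{\Omega}$,} \\
u = 0 & \text{in $\overline{\Omega}$,} \\
(\p_{n} u)_{\rm ext} = n \cdot e_{3} & \text{on $\p\Omega$,}
\end{cases} \label{eq:Bernoulli}
\end{equation}
where $n$ is the outward unit normal. The Bernoulli datum $n \cdot e_{3}$ changes sign on $\p\Omega$, so the local theory of \cite{ACS01,KSS24} does not cover the whole boundary. We determine the sign of $u$ by a global argument instead. When the inclusion does not rotate, this sign turns $u$ into the potential of a conductor in $\mR^{5}$, whose level sets give a sharp inequality for $\Omega$. We combine it with a second sharp inequality, which concerns the chords of $\Omega$.

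\subsection{Main results}

Our first theorem is the following.

\begin{theorem} \label{THM:main}
Let $\Omega \subset \mR^{3}$ be a bounded Lipschitz domain, let $-1<\nu<\frac{1}{2}$, and let $E$ be as in \eqref{eq:E}. Suppose that $\Omega$ is an Eshelby inclusion for $E$, and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $q=0$, or $q \neq 0$ and $p/q \ge (1-2\nu)/3$;
\item[(b)] $q \neq 0$, $p/q \le -\nu$, and the inclusion does not rotate.
\end{enumerate}
Then $\Omega$ is an ellipsoid.
\end{theorem}

We do not assume that $\Omega$ is convex, simply connected or close to an ellipsoid. The inclusion automatically does not rotate if $\Omega$ is invariant under the reflection in a plane orthogonal to $e$, or under some nontrivial rotation about an axis parallel to $e$; see the remark after Lemma~\ref{LEM:reduction}. Case (a) needs only the inequality for chords, while case (b) rests on the analysis of \eqref{eq:Bernoulli}.

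Theorem~\ref{THM:main} removes the restriction on multiplicities in \cite{ACKLMZ10} for two natural classes of eigenstrains.

\begin{corollary} \label{COR:main}
Let $\Omega$ and $\nu$ be as in Theorem~{\rm\ref{THM:main}}, and let $\Omega$ be an Eshelby inclusion for a symmetric matrix $E \neq 0$. Then $\Omega$ is an ellipsoid in each of the following cases:
\begin{enumerate}
\item[(i)] $E$ is positive or negative definite, and the ratio of any two of its eigenvalues is at most $3/(1-2\nu)$;
\item[(ii)] $\tr E = 0$, and the inclusion does not rotate.
\end{enumerate}
\end{corollary}

In particular, in every isotropic solid the strong Eshelby conjecture is true for all $E$ in a conic neighborhood of the identity. For the typical value $\nu = 0.3$ the bound in (i) is $7.5$, and it tends to infinity in the incompressible limit.

Behind case (a) is a converse of Newton's theorem for inverse square laws which depend on the direction. For an even function $\omega \in C(\mS^{2})$ we define
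\begin{equation}
Y_{\omega}(x) = \int_{\Omega} \omega(\hat{z}) \frac{z}{\abs{z}^{3}} \, \rmd y, \qquad z = x-y, \quad \hat{z} = \frac{z}{\abs{z}}. \label{eq:Y}
\end{equation}

\begin{theorem} \label{THM:Newton}
Let $\Omega \subset \mR^{3}$ be a bounded Lipschitz domain, and let $\omega \in C(\mS^{2})$ be even and positive almost everywhere. If $Y_{\omega}$ is affine in $\Omega$, then $\Omega$ is an ellipsoid.
\end{theorem}

Since $Y_{1} = 4\pi \nabla N$, the case $\omega = 1$ is the theorem of Dive and Nikliborc. For other $\omega$ the field $Y_{\omega}$ need not be a gradient, and our proof uses no maximum principle. All of these results are proved in Section~\ref{Sec:2}.

\subsection{Further directions}

Theorem~\ref{THM:main} does not settle the strong Eshelby conjecture in full. Two cases of \eqref{eq:E} remain open: rotating inclusions with $p/q \le -\nu$, and the interval
\begin{equation}
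-\nu < \frac{p}{q} < \frac{1-2\nu}{3}. \label{eq:window}
\end{equation}
The next example shows that a new phenomenon appears in \eqref{eq:window}, and that it appears arbitrarily close to the threshold $-\nu$ of case (b).

\begin{example} \label{example}
Let $e=e_{3}$, let $m \ge 3$, and let $h(x) = \mathrm{Re}\,(x_{1}+ix_{2})^{m}$. Consider the perturbed balls
\begin{equation*}
\Omega_{\epsilon} = \{ r\theta : \theta \in \mS^{2}, \ 0 \le r < 1+\epsilon h(\theta) \}.
\end{equation*}
They are symmetric in $x_{3}$, and they are not tangent at $\epsilon=0$ to any family of ellipsoids. Let $H$ be the biharmonic potential \eqref{eq:H} below, and let a dot denote the derivative at $\epsilon=0$. In the unit ball, $\dot{N}$ and $\dot{H}$ are radial multiples of $h$, and $\Delta \dot{H} = \dot{N}$. Thus, for some constant $c$,
\begin{equation*}
\dot{N} = -\frac{h}{2m+1}, \qquad \dot{H} = \Big( c - \frac{\abs{x}^{2}}{(2m+1)(4m+6)} \Big) h.
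\end{equation*}
Since $\p_{3}h=0$, formula \eqref{eq:U-axial} below gives
\begin{equation*}
(1-\nu)\dot{U} = -\frac{1}{2m+1} \Big( p+\nu q - \frac{q-p}{2m+3} \Big) \nabla h \quad \text{in the unit ball.}
\end{equation*}
The right hand side vanishes when
\begin{equation*}
\frac{p}{q} = -\nu + \frac{1+\nu}{2m+4}.
\end{equation*}
These ratios belong to \eqref{eq:window} and decrease to $-\nu$. For each of them, the strain in $\Omega_{\epsilon}$ is uniform to first order in $\epsilon$.
\end{example}

Example~\ref{example} is not a counterexample to the conjecture, since it says nothing about higher orders in $\epsilon$. It does show that in \eqref{eq:window} even the local uniqueness of the ball cannot be decided by linearization alone.

\section{Proof of Theorem~\ref{THM:main} and Theorem~\ref{THM:Newton}} \label{Sec:2}

We write $x=(x',x_{3})$ and $\chi = \chi_{\Omega}$. In integrals we keep the notation $z=x-y$ of \eqref{eq:Y}. Let
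\begin{equation}
H(x) = -\frac{1}{8\pi} \int_{\Omega} \abs{z} \, \rmd y, \quad \text{so that} \quad \Delta H = N, \quad \Delta N = \chi. \label{eq:H}
\end{equation}
The solution of \eqref{eq:Lame} is given by the classical formula \cite{Esh57}
\begin{equation}
(1-\nu) U = \nu (\tr E) \nabla N + 2(1-\nu) E \nabla N - \nabla (E : \nabla^{2} H). \label{eq:U}
\end{equation}
Indeed, this field decays at infinity, its gradient is in $L^{2}$, and
\begin{equation}
(1-\nu) \nabla \cdot U = \nu (\tr E) \chi + (1-2\nu) E : \nabla^{2} N, \qquad \curl U = 2 \curl (E \nabla N). \label{eq:div-curl}
\end{equation}
From \eqref{eq:U} and the first identity in \eqref{eq:div-curl} one gets
\begin{equation*}
\Delta U + \frac{1}{1-2\nu} \nabla (\nabla \cdot U) = 2E\nabla\chi + \frac{2\nu}{1-2\nu} (\tr E) \nabla \chi,
\end{equation*}
which is \eqref{eq:Lame}.

We begin by splitting the uniformity of the strain into two conditions.

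\begin{lemma} \label{LEM:reduction}
Let $E$ be as in \eqref{eq:E} with $e=e_{3}$, and let $\Omega$ be an Eshelby inclusion for $E$. Then there are $a>0$, $b \in \mR^{2}$ and $b_{0} \in \mR$ such that
\begin{equation}
\p_{3} N(x) = \ell(x) := a x_{3} + b \cdot x' + b_{0} \quad \text{in $\Omega$,} \label{eq:affine}
\end{equation}
and $b=0$ if and only if the inclusion does not rotate. Moreover, $Y_{\omega}$ is affine in $\Omega$ for
\begin{equation}
\begin{aligned}
\omega(\theta) &= 2(p+\nu q) - (q-p)(1-3\theta_{3}^{2}) \\
&= \big( 3p-(1-2\nu)q \big) (1-\theta_{3}^{2}) + 2(1+\nu) q\, \theta_{3}^{2}.
\end{aligned} \label{eq:omega}
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ we have
\begin{equation*}
E : \nabla^{2}N = p + (q-p)\p_{3}^{2}N, \qquad \curl (E\nabla N) = (q-p)(\p_{2}\p_{3}N, -\p_{1}\p_{3}N, 0).
\end{equation*}
Since $U$ is affine in $\Omega$ and $p \neq q$, the identities \eqref{eq:div-curl} show that $\nabla \p_{3}N$ is constant in $\Omega$. This proves \eqref{eq:affine} and the statement on $b$. By Plancherel's theorem,
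\begin{equation*}
a \abs{\Omega} = \int_{\mR^{3}} \Delta N \, \p_{3}^{2}N \, \rmd x = \int_{\mR^{3}} \abs{\nabla \p_{3}N}^{2} \, \rmd x > 0.
\end{equation*}

For the present $E$, formula \eqref{eq:U} reads
\begin{equation}
(1-\nu)U = (p+\nu q) \nabla N + (q-p) \big( 2(1-\nu) (\p_{3}N) e_{3} - \nabla \p_{3}^{2} H \big). \label{eq:U-axial}
\end{equation}
Differentiating under the integral sign, we find $\nabla N = \frac{1}{4\pi} Y_{1}$ and
\begin{equation*}
\nabla \p_{3}^{2} H = \frac{1}{8\pi} \int_{\Omega} \frac{(1-3\hat{z}_{3}^{2}) z + 2 z_{3} e_{3}}{\abs{z}^{3}} \, \rmd y = \frac{1}{8\pi} Y_{1-3\theta_{3}^{2}} + (\p_{3}N) e_{3}.
\end{equation*}
Hence $(1-\nu)U = (1-2\nu)(q-p)(\p_{3}N)e_{3} + \frac{1}{8\pi}Y_{\omega}$, and the last assertion follows from \eqref{eq:affine}.
\end{proof}

\begin{remark*}
The vector $b$ is the value of $(\p_{1}\p_{3}N,\p_{2}\p_{3}N)$ in $\Omega$. If $\Omega$ is invariant under the reflection in a horizontal plane, then $b=-b$. If $\Omega$ is invariant under a nontrivial rotation about a vertical axis, then $b$ is fixed by a nontrivial rotation of $\mR^{2}$. In both cases $b=0$.
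\end{remark*}

Next we introduce a function on the sphere which measures how far $\Omega$ is from being an ellipsoid. Let $\bar{x}$ be the centroid of $\Omega$, and let
\begin{equation*}
\Sigma = \int_{\Omega} (x-\bar{x}) \otimes (x-\bar{x}) \, \rmd x.
\end{equation*}
This matrix is positive definite. For $\theta \in \mS^{2}$ we define
\begin{equation*}
J(\theta) = \frac{1}{2} \int_{\Omega} \int_{0}^{\infty} \chi(y+r\theta)\, r \, \rmd r \, \rmd y, \qquad D(\theta) = 1 - (\theta \cdot \Sigma^{-1}\theta) J(\theta).
\end{equation*}
In polar coordinates one sees that, for every $\omega \in C(\mS^{2})$,
\begin{equation}
\int_{\mS^{2}} \omega D \, \rmd\theta = \int_{\mS^{2}} \omega \, \rmd\theta - \frac{1}{2} \int_{\Omega}\int_{\Omega} \omega(\hat{z}) Q(z) \, \rmd x \, \rmd y, \qquad Q(z) := \frac{z \cdot \Sigma^{-1} z}{\abs{z}^{3}}. \label{eq:polar}
\end{equation}
The equality case of the next lemma is a version of the classical characterization of ellipsoids by the coplanarity of the midpoints of parallel chords \cite{Bru89}.

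\begin{lemma} \label{LEM:chords}
For every bounded Lipschitz domain $\Omega \subset \mR^{3}$ one has $D \ge 0$ on $\mS^{2}$. If $D=0$ almost everywhere, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
We may assume that $\bar{x}=0$. Fix $\theta$, and let $t(x) = (\theta \cdot \Sigma^{-1}x)/(\theta \cdot \Sigma^{-1}\theta)$. Then
\begin{equation}
t(x+r\theta) = t(x)+r, \qquad \int_{\Omega} t(x)^{2} \, \rmd x = \frac{1}{\theta \cdot \Sigma^{-1}\theta}. \label{eq:t}
\end{equation}
For $\xi \in \theta^{\perp}$, let $I_{\xi} \subset \mR$ be the image of $\Omega \cap (\xi + \mR\theta)$ under $t$. By Fubini's theorem,
\begin{equation*}
J(\theta) = \int_{\theta^{\perp}} \frac{1}{4} \int_{I_{\xi}} \int_{I_{\xi}} \abs{t-t'} \, \rmd t \, \rmd t' \, \rmd\xi.
\end{equation*}

Let $I \subset \mR$ be bounded and measurable, and put $g(t) = \frac{1}{2}\int_{I} \sgn(t-t') \, \rmd t'$. Then $g'=\chi_{I}$, and $g$ increases from $-\abs{I}/2$ to $\abs{I}/2$. Therefore
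\begin{equation*}
\int_{I} g^{2} \, \rmd t = \frac{\abs{I}^{3}}{12} \le \int_{I} t^{2} \, \rmd t,
\end{equation*}
with equality only if $I$ is, up to a null set, an interval centered at $0$. It follows that
\begin{equation*}
\frac{1}{4} \int_{I} \int_{I} \abs{t-t'} \, \rmd t \, \rmd t' = \int_{I} t g \, \rmd t \le \frac{1}{2} \int_{I} (t^{2}+g^{2}) \, \rmd t \le \int_{I} t^{2} \, \rmd t.
\end{equation*}
We take $I=I_{\xi}$ and integrate in $\xi$. In view of \eqref{eq:t}, this gives $D(\theta) \ge 0$.

Suppose that $D(\theta)=0$. Then almost every $I_{\xi}$ is a centered interval up to a null set. In particular, $\chi \in L^{1}$ is invariant under $x \mapsto x-2t(x)\theta$. This map is the orthogonal reflection along $\theta$ for the inner product $x \cdot \Sigma^{-1}y$. If $D=0$ almost everywhere, then by continuity $\chi$ is invariant under all such reflections, and hence under the orthogonal group of this inner product. Thus $\chi(x) = \psi(x \cdot \Sigma^{-1}x)$ almost everywhere, for some $\psi$ with values in $\{0,1\}$.

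Now fix one $\theta$ with $D(\theta)=0$. On the line $\xi+\mR\theta$ we have
\begin{equation*}
x \cdot \Sigma^{-1}x = c_{\xi} + (\theta \cdot \Sigma^{-1}\theta)\, t(x)^{2},
\end{equation*}
where $c_{\xi} \to 0$ as $\xi \to 0$. For almost every $\xi$ the set $I_{\xi}$ is a centered interval, so that $\psi$ is essentially nonincreasing on $(c_{\xi},\infty)$. Hence $\psi$ is essentially nonincreasing on $(0,\infty)$, and $\Omega$ differs from an ellipsoid by a null set. A Lipschitz domain is the interior of the essential support of its characteristic function, so $\Omega$ is an ellipsoid.
\end{proof}

The function $D$ is tied to the fields $Y_{\omega}$ by a virial identity.

\begin{lemma} \label{LEM:virial}
Let $\omega \in C(\mS^{2})$ be even. If $Y_{\omega}$ is affine in $\Omega$, then $\int_{\mS^{2}} \omega D \, \rmd\theta = 0$.
\end{lemma}

\begin{proof}
Assume that $\bar{x}=0$, and write $Y_{\omega}(x) = Lx+l$ in $\Omega$. For $\varphi \in C_{c}^{\infty}(\mR^{3})$ we have
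\begin{equation*}
\int_{\mR^{3}} \omega(\hat{z}) \frac{z \cdot \nabla\varphi(z)}{\abs{z}^{3}} \, \rmd z = \int_{\mS^{2}} \omega(\theta) \int_{0}^{\infty} \frac{\rmd}{\rmd r} \varphi(r\theta) \, \rmd r \, \rmd\theta = -\varphi(0) \int_{\mS^{2}} \omega \, \rmd\theta.
\end{equation*}
Hence $\nabla \cdot Y_{\omega} = \chi \int_{\mS^{2}} \omega \, \rmd\theta$, and so $\tr L = \int_{\mS^{2}} \omega \, \rmd\theta$. On the other hand, the kernel in \eqref{eq:Y} is odd. Symmetrizing in $x$ and $y$, we obtain
\begin{equation*}
\tr L = \int_{\Omega} \Sigma^{-1}x \cdot Y_{\omega}(x) \, \rmd x = \frac{1}{2} \int_{\Omega}\int_{\Omega} \omega(\hat{z}) Q(z) \, \rmd x \, \rmd y.
\end{equation*}
The claim now follows from \eqref{eq:polar}.
\end{proof}

The lemmas so far suffice when the weight \eqref{eq:omega} has one sign. To treat weights which change sign, we turn to the Bernoulli problem \eqref{eq:Bernoulli}. We use two standard facts on bounded Lipschitz domains; see also \cite{Ken94}.
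\begin{enumerate}
\item[(L1)] (Verchota \cite{Ver84}.) Let $g \in L^{2}(\p\Omega)$ and $S(x) = \frac{1}{4\pi}\int_{\p\Omega} g(y) \abs{x-y}^{-1} \, \rmd\mH^{2}(y)$. On either side of $\p\Omega$, the nontangential maximal function of $\nabla S$ is in $L^{2}(\p\Omega)$, and $\nabla S$ has nontangential limits almost everywhere. These satisfy $(\nabla S)_{\rm int} - (\nabla S)_{\rm ext} = g n$.
\item[(L2)] (Dahlberg \cite{Dah79}.) If a harmonic function in a bounded Lipschitz domain has its nontangential maximal function in $L^{2}$, then it is the integral of its nontangential boundary values against harmonic measure. Harmonic measure and surface measure have the same null sets.
\end{enumerate}
The next lemma plays the role of the positivity lemma in \cite[Section~2]{KSS24}.

\begin{lemma} \label{LEM:monotone}
Suppose that \eqref{eq:affine} holds with $a>0$, and let $u = \ell - \p_{3}N$. Then $u$ is continuous in $\mR^{3}$, it solves \eqref{eq:Bernoulli}, and $\p_{3}u > 0$ in $\mR^{3}\setminus\overline{\Omega}$. In particular, $u$ is nondecreasing on every vertical line.
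\end{lemma}

\begin{proof}
Since $N \in C^{1} \cap H_{\rm loc}^{2}$, the function $u$ is continuous and belongs to $H_{\rm loc}^{1}(\mR^{3})$. It vanishes in $\overline{\Omega}$ and is harmonic elsewhere. By the divergence theorem, $\p_{3}N$ is the potential $S$ in (L1) with $g=n_{3}$. As $\nabla u=0$ in $\Omega$, the jump relation gives
\begin{equation*}
(\nabla u)_{\rm ext} = n_{3}\, n \quad \text{a.e.\ on $\p\Omega$.}
\end{equation*}
This proves \eqref{eq:Bernoulli}, and it shows that $(\p_{3}u)_{\rm ext} = n_{3}^{2} \ge 0$.

We have $\p_{3}u \to a$ at infinity. Choose $R$ such that $\overline{\Omega} \subset B_{R}$ and $\p_{3}u>0$ outside $B_{R}$. Each component $O$ of $B_{R}\setminus\overline{\Omega}$ is a Lipschitz domain, and the boundary values of $\p_{3}u$ on $\p O$ are nonnegative. They are positive on a set of positive measure. This is clear if $\p B_{R} \subset \p O$, and otherwise it follows from $\int_{\p O} x_{3}n_{3} \, \rmd\mH^{2} = -\abs{O} \neq 0$. By (L1) and (L2), $\p_{3}u>0$ in $O$.

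Finally, $u$ is continuous and $\p_{3}u \ge 0$ in the sense of distributions in $\mR^{3}$. This gives the last assertion.
\end{proof}

When $b=0$ we can locate the nodal set of $u$ exactly.

\begin{lemma} \label{LEM:symmetry}
Suppose that $\p_{3}N = ax_{3}$ in $\Omega$ for some $a>0$. Let $P \subset \mR^{2}$ be the vertical projection of $\overline{\Omega}$. Then there is a function $f : P \to [0,\infty)$ such that
\begin{equation}
\overline{\Omega} = \{ (x',x_{3}) : x' \in P, \ \abs{x_{3}} \le f(x') \}. \label{eq:graph}
\end{equation}
Moreover, $u = ax_{3} - \p_{3}N$ is positive in $\{x_{3}>0\} \setminus \overline{\Omega}$.
\end{lemma}

\begin{proof}
Let a star denote composition with the reflection $(x',x_{3}) \mapsto (x',-x_{3})$. The function $W = ax_{3}^{2}/2 - N$ satisfies $\p_{3}W=u$. By Lemma~\ref{LEM:monotone} it is convex on each vertical line, and it attains its minimum over the line at every point of $\Omega$ on that line. Hence $W \le W^{*}$ in $\Omega$, that is, $N \ge N^{*}$ in $\Omega$. Consequently
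\begin{equation*}
\int_{\mR^{3}} \abs{\nabla(N-N^{*})}^{2} \, \rmd x = -\int_{\mR^{3}} (\chi-\chi^{*})(N-N^{*}) \, \rmd x = -2\int_{\Omega} (N-N^{*}) \, \rmd x \le 0.
\end{equation*}
Thus $N=N^{*}$. It follows that $\Omega$ is symmetric and that $u$ is odd in $x_{3}$.

If $x_{3}>0$ and $x \notin \overline{\Omega}$, then Lemma~\ref{LEM:monotone} gives $u(x) > u(x',0) = 0$. For $x' \in P$, let $f(x')$ be the largest $t$ with $(x',t) \in \overline{\Omega}$. By monotonicity, $u(x',t)=0$ for $0 \le t \le f(x')$. Therefore $(x',t) \in \overline{\Omega}$ for $0<t\le f(x')$. Since $\overline{\Omega}$ is closed and symmetric, this proves \eqref{eq:graph}.
\end{proof}

We now pass to five dimensions. That division by $x_{3}$ raises the dimension by two is Weinstein's correspondence principle \cite{Wei53}. The point here is that the sign of $u$ makes the lifted function a capacitary potential. Let $G_{d}$ be the decaying fundamental solution of $-\Delta$ in $\mR^{d}$, where $d \ge 3$. We call $(K,\sigma)$ a \emph{conductor} if $K \subset \mR^{d}$ is a compact set of positive volume, $\sigma$ is a finite positive measure supported in $K$, and the potential $v = G_{d} * \sigma$ satisfies
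\begin{equation}
v \in C(\mR^{d}), \qquad v=1 \text{ on $K$}, \qquad v<1 \text{ in $\mR^{d}\setminus K$.} \label{eq:conductor}
\end{equation}

\begin{lemma} \label{LEM:lift}
Under the assumptions of Lemma~{\rm\ref{LEM:symmetry}}, let
\begin{equation*}
K = \{ (x',\eta) \in \mR^{2} \times \mR^{3} : (x',\abs{\eta}) \in \overline{\Omega} \},
\end{equation*}
and define a measure $\sigma$ on $K$ by
\begin{equation*}
\int \varphi \, \rmd\sigma = \frac{1}{a} \int_{P} f(x') \int_{\mS^{2}} \varphi(x',f(x')\theta) \, \rmd\theta \, \rmd x'.
\end{equation*}
Then $(K,\sigma)$ is a conductor in $\mR^{5}$.
\end{lemma}

\begin{proof}
For $\abs{\eta}=s>0$, $t>0$ and any measurable $k \ge 0$, one has the elementary formula
\begin{equation}
\int_{\mS^{2}} k(\abs{\eta-t\theta}) \, \rmd\theta = \frac{2\pi}{st} \int_{\abs{s-t}}^{s+t} k(\tau)\, \tau \, \rmd\tau. \label{eq:mean}
\end{equation}
Recall that $G_{5}(X) = (8\pi^{2}\abs{X}^{3})^{-1}$, and put $r_{\pm}^{2} = \abs{x'-y'}^{2} + (s \pm f(y'))^{2}$. By \eqref{eq:mean},
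\begin{equation*}
v(x',\eta) = \frac{1}{4\pi as} \int_{P} \Big( \frac{1}{r_{-}} - \frac{1}{r_{+}} \Big) \, \rmd y'.
\end{equation*}
Integrating in $y_{3}$ in the formula $\p_{3}N = \frac{1}{4\pi}\int_{\Omega} z_{3}\abs{z}^{-3} \, \rmd y$ and using \eqref{eq:graph}, we recognize that
\begin{equation*}
v(x',\eta) = \frac{\p_{3}N(x',s)}{as} = 1 - \frac{u(x',s)}{as}.
\end{equation*}
Thus Lemma~\ref{LEM:symmetry} shows that, away from the plane $\{\eta=0\}$, we have $v=1$ on $K$ and $v<1$ outside $K$.

It remains to consider this plane. The function $v$ is superharmonic, so it is lower semicontinuous and equals the limit of its averages over small balls. In particular $v \le 1$ everywhere. Since $v$ is harmonic outside $K$, the strong maximum principle gives $v<1$ in all of $\mR^{5}\setminus K$.

Let $X=(x',0) \in K$. As $\Omega$ is Lipschitz, $\abs{\Omega \cap B_{r}(x',0)} \ge cr^{3}$ for small $r$. Discarding a slab $\{\abs{x_{3}}<\epsilon r\}$ with $\epsilon$ small, we get
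\begin{equation*}
\abs{K \cap B_{r}(X)} = 2\pi \int_{\Omega \cap B_{r}(x',0)} x_{3}^{2} \, \rmd x \ge c' \abs{B_{r}(X)}
\end{equation*}
for some $c' \in (0,1)$. We average $1-v$ over $B_{r}(X)$ and let $r \to 0$. By lower semicontinuity of $v$, this yields $1-v(X) \le (1-c')(1-v(X))$, and so $v(X)=1$. Finally, a lower semicontinuous function is continuous wherever it attains its maximum. Hence $v$ is continuous at every point of $K$, and \eqref{eq:conductor} follows.
\end{proof}

For conductors we have the following sharp inequality. Its proof is given in Appendix~\ref{appen:conductor}.

\begin{lemma} \label{LEM:conductor}
Let $d \ge 3$, let $(K,\sigma)$ be a conductor in $\mR^{d}$, and let $M = \int X \otimes X \, \rmd\sigma(X)$. Then $M$ is positive definite and
\begin{equation}
\iint (X-\tilde{X}) \cdot M^{-1}(X-\tilde{X}) \, G_{d}(X-\tilde{X}) \, \rmd\sigma(X) \, \rmd\sigma(\tilde{X}) \le 4. \label{eq:conductor-inequality}
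\end{equation}
If equality holds, then $K$ is a closed ellipsoid centered at the origin.
\end{lemma}

Bringing this inequality back to $\mR^{3}$, we arrive at the main result of this section. It says that for solutions of the Bernoulli problem the function $D$ favors horizontal directions.

\begin{proposition} \label{PROP:Bernoulli}
Let $\Omega \subset \mR^{3}$ be a bounded Lipschitz domain, and suppose that \eqref{eq:affine} holds with $a>0$ and $b=0$. Then
\begin{equation}
\int_{\mS^{2}} (1-3\theta_{3}^{2}) D(\theta) \, \rmd\theta \ge 0. \label{eq:quadrupole}
\end{equation}
If equality holds, then $\Omega$ is an ellipsoid.
\end{proposition}

\begin{proof}
After a vertical translation we have $b_{0}=0$, so that Lemmas~\ref{LEM:symmetry} and \ref{LEM:lift} apply. After a horizontal translation and a rotation about the $x_{3}$-axis, we may also assume that $\bar{x}=0$ and $\Sigma = \mathrm{diag}(\Sigma_{1},\Sigma_{2},\Sigma_{3})$. By \eqref{eq:graph},
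\begin{equation*}
\Sigma_{i} = 2\int_{P} x_{i}^{2} f \, \rmd x' \quad (i=1,2), \qquad \Sigma_{3} = \frac{2}{3}\int_{P} f^{3} \, \rmd x'.
\end{equation*}
Hence the conductor in Lemma~\ref{LEM:lift} has
\begin{equation*}
M = \frac{2\pi}{a} \, \mathrm{diag}(\Sigma_{1},\Sigma_{2},\Sigma_{3},\Sigma_{3},\Sigma_{3}).
\end{equation*}

Let $T$ denote the left hand side of \eqref{eq:conductor-inequality}. For $X=(x',\eta)$ and $\tilde{X}=(y',\tilde{\eta})$, its integrand equals $\frac{a}{16\pi^{3}} Q(z',\abs{\eta-\tilde{\eta}})$, where $z'=x'-y'$ and $Q$ is as in \eqref{eq:polar}. Writing $s=f(x')$ and $t=f(y')$, we obtain from \eqref{eq:mean} that
\begin{equation*}
T = \frac{1}{2\pi a} \int_{P}\int_{P} \int_{\abs{s-t}}^{s+t} \tau\, Q(z',\tau) \, \rmd\tau \, \rmd x' \, \rmd y'.
\end{equation*}
Every odd function $k \in C^{1}(\mR)$ satisfies
\begin{equation*}
\int_{-s}^{s}\int_{-t}^{t} k'(x_{3}-y_{3}) \, \rmd y_{3} \, \rmd x_{3} = 2\int_{\abs{s-t}}^{s+t} k(\tau) \, \rmd\tau.
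\end{equation*}
We apply this to $k(\tau) = \tau Q(z',\tau)$ for $z' \neq 0$. Together with \eqref{eq:graph}, it gives
\begin{equation*}
T = \frac{1}{4\pi a} \int_{\Omega}\int_{\Omega} \Big( (1-3\hat{z}_{3}^{2}) Q(z) + \frac{2z_{3}^{2}}{\Sigma_{3}\abs{z}^{3}} \Big) \, \rmd x \, \rmd y.
\end{equation*}
The integrand is $O(\abs{z}^{-1})$, so the integral converges absolutely. The second term is evaluated by means of
\begin{equation*}
a\Sigma_{3} = \int_{\Omega} x_{3}\, \p_{3}N \, \rmd x = \frac{1}{8\pi} \int_{\Omega}\int_{\Omega} \frac{z_{3}^{2}}{\abs{z}^{3}} \, \rmd x \, \rmd y.
\end{equation*}
For the first term we use \eqref{eq:polar} and the fact that $1-3\theta_{3}^{2}$ has mean zero on $\mS^{2}$. The result is
\begin{equation*}
T = 4 - \frac{1}{2\pi a} \int_{\mS^{2}} (1-3\theta_{3}^{2}) D(\theta) \, \rmd\theta.
\end{equation*}
Thus \eqref{eq:quadrupole} is the inequality $T \le 4$ of Lemma~\ref{LEM:conductor}. In the case of equality, $K$ is an ellipsoid centered at the origin, and so is its section $\overline{\Omega} = \{ x : (x',x_{3},0,0) \in K \}$.
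\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~{\rm\ref{THM:Newton}}]
Lemma~\ref{LEM:virial} gives $\int_{\mS^{2}} \omega D \, \rmd\theta = 0$. Since $\omega>0$ almost everywhere and $D \ge 0$, we have $D=0$ almost everywhere. By Lemma~\ref{LEM:chords}, $\Omega$ is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{THM:main}}]
We may assume that $e=e_{3}$. Replacing $E$ by $-E$ if necessary, we may also assume that either $q>0$, or $q=0$ and $p>0$. By Lemma~\ref{LEM:reduction}, the field $Y_{\omega}$ with the weight \eqref{eq:omega} is affine in $\Omega$.

In case (a), both coefficients in the second line of \eqref{eq:omega} are nonnegative, and at least one is positive. Hence $\omega>0$ almost everywhere, and Theorem~\ref{THM:Newton} applies.

In case (b), Lemma~\ref{LEM:virial} and the first line of \eqref{eq:omega} give
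\begin{equation*}
(q-p) \int_{\mS^{2}} (1-3\theta_{3}^{2}) D \, \rmd\theta = 2(p+\nu q) \int_{\mS^{2}} D \, \rmd\theta.
\end{equation*}
Here $p+\nu q \le 0$ and $q-p \ge (1+\nu)q > 0$. Since $D \ge 0$, the integral on the left is nonpositive. On the other hand, $b=0$ by Lemma~\ref{LEM:reduction}, so Proposition~\ref{PROP:Bernoulli} applies. Therefore equality holds in \eqref{eq:quadrupole}, and $\Omega$ is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{COR:main}}]
Suppose first that $E$ has the form \eqref{eq:E}. Then $p/q \ge (1-2\nu)/3$ in case (i), and $p/q = -\frac{1}{2} < -\nu$ in case (ii). In both cases Theorem~\ref{THM:main} applies.

The other multiplicities are those treated in \cite{ACKLMZ10}. We include the short argument, since $\Omega$ is not assumed to be simply connected. If $E = p\,\Id$, then \eqref{eq:U} gives $(1-\nu)U = (1+\nu)p\nabla N$. If the eigenvalues of $E$ are distinct, we diagonalize $E$ and read off from $\curl U$ in \eqref{eq:div-curl} that $\p_{i}\p_{j}N$ is constant in $\Omega$ for $i \neq j$. Then also $\p_{i}^{3}N = \p_{i}\Delta N = 0$ in $\Omega$. In both cases $Y_{1} = 4\pi\nabla N$ is affine in $\Omega$, and we conclude by Theorem~\ref{THM:Newton}.
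\end{proof}

\appendix

\section{Proof of the conductor inequality} \label{appen:conductor}

In this appendix we prove Lemma~\ref{LEM:conductor}. Building trial functions from the level sets of a capacitary potential is a method that goes back to P\'olya and Szeg\H{o} \cite{PS51}. Other inequalities for the moments of equilibrium measures, for which the ball is extremal, can be found in \cite{CL24}.

\begin{proof}[Proof of Lemma~{\rm\ref{LEM:conductor}}]
We denote points of $\mR^{d}$ by $x$ and $y$. After a rotation, $M = \mathrm{diag}(M_{1},\dots,M_{d})$. If some $M_{i}$ were zero, then $v$ would be harmonic off the hyperplane $\{x_{i}=0\}$, and so $v<1$ off this hyperplane by the strong maximum principle. This contradicts $\abs{K}>0$. Hence $M$ is positive definite.

Since $v=1$ on the support of $\sigma$, the left hand side of \eqref{eq:conductor-inequality} equals
\begin{equation*}
2d - 2\sum_{i=1}^{d} \frac{A_{i}}{M_{i}}, \qquad \text{where} \quad A_{i} = \iint x_{i} y_{i}\, G_{d}(x-y) \, \rmd\sigma(x) \, \rmd\sigma(y).
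\end{equation*}
We therefore have to show that
\begin{equation}
\sum_{i=1}^{d} \frac{A_{i}}{M_{i}} \ge d-2, \label{eq:goal}
\end{equation}
and to discuss the case of equality. We proceed in four steps.

\medskip

\noindent\textbf{Step 1: Moments of the level sets.}
For $0<s<1$, let
\begin{equation*}
K_{s} = \{v>s\}, \qquad V(s) = \abs{K_{s}}, \qquad m(s) = 2\int_{\mR^{d}} (v-s)_{+} \, \rmd x = 2\int_{s}^{1} V(\tau) \, \rmd\tau.
\end{equation*}
The set $K_{s}$ is a bounded open neighborhood of $K$. Since $v(x) \asymp \abs{x}^{2-d}$ at infinity, we have
\begin{equation}
V(s) \asymp s^{-\frac{d}{d-2}}, \qquad m(s) \asymp s^{-\frac{2}{d-2}} \qquad \text{as $s \to 0$.} \label{eq:asymptotics}
\end{equation}

By Sard's theorem, almost every $s \in (0,1)$ is a regular value of $v$. For such $s$, the set $\Gamma_{s} = \{v=s\} = \p K_{s}$ is a smooth compact hypersurface with outward normal $n = -\nabla v/\abs{\nabla v}$, and
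\begin{equation*}
\Delta (v-s)_{+} = \abs{\nabla v} \, \mH^{d-1} \lfloor \Gamma_{s} - \sigma.
\end{equation*}
Testing this compactly supported distribution with $x_{i}^{2}$, we obtain
\begin{equation}
\int_{\Gamma_{s}} x_{i}^{2} \abs{\nabla v} \, \rmd\mH^{d-1} = M_{i} + m(s). \label{eq:moments}
\end{equation}
By \eqref{eq:conductor}, $v$ is harmonic and nonconstant in each component of $\mR^{d}\setminus K$. Hence $\nabla v \neq 0$ almost everywhere outside $K$. The coarea formula then shows that $V$ is locally absolutely continuous in $(0,1)$, with
\begin{equation}
-V'(s) = \int_{\Gamma_{s}} \frac{\rmd\mH^{d-1}}{\abs{\nabla v}} \quad \text{for a.e.\ $s$.} \label{eq:coarea}
\end{equation}

\medskip

\noindent\textbf{Step 2: A lower bound for the energies.}
Define
\begin{equation*}
F_{i}(s) = \int_{0}^{s} \frac{\rmd\tau}{M_{i}+m(\tau)}, \qquad \varphi_{i}(x) = x_{i} F_{i}(v(x)).
\end{equation*}
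The measure $\sigma$ has finite energy $\int v \, \rmd\sigma$. Thus $\nabla v \in L^{2}$, and $\varphi_{i}$ is continuous and belongs to $H_{\rm loc}^{1}$. By \eqref{eq:asymptotics}, $\varphi_{i} = O(\abs{x}^{1-d})$ and $\nabla\varphi_{i} = O(\abs{x}^{-d})$ at infinity. We have
\begin{equation*}
\abs{\nabla\varphi_{i}}^{2} = \p_{i}\big( x_{i}F_{i}(v)^{2} \big) + x_{i}^{2} F_{i}'(v)^{2} \abs{\nabla v}^{2},
\end{equation*}
and the first term on the right integrates to zero. Since $\nabla v=0$ almost everywhere on $K$, the coarea formula and \eqref{eq:moments} give
\begin{equation*}
\int_{\mR^{d}} \abs{\nabla\varphi_{i}}^{2} \, \rmd x = \int_{0}^{1} F_{i}'(s)^{2} (M_{i}+m(s)) \, \rmd s = F_{i}(1).
\end{equation*}

The signed measure $x_{i}\sigma$ also has finite energy, and its potential $v_{i} = G_{d} * (x_{i}\sigma)$ satisfies $\int \abs{\nabla v_{i}}^{2} \, \rmd x = A_{i}$. After cutting off and mollifying, we may use $\varphi_{i}$ as a test function in the equation $-\Delta v_{i} = x_{i}\sigma$. This yields
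\begin{equation*}
M_{i}F_{i}(1) = \int \varphi_{i}\, x_{i} \, \rmd\sigma = \int_{\mR^{d}} \nabla\varphi_{i} \cdot \nabla v_{i} \, \rmd x \le \big( F_{i}(1) A_{i} \big)^{1/2}.
\end{equation*}
Hence $A_{i}/M_{i} \ge M_{i}F_{i}(1)$. Summing over $i$, we get
\begin{equation}
\sum_{i=1}^{d} \frac{A_{i}}{M_{i}} \ge d - \int_{0}^{1} m(s) \sum_{i=1}^{d} \frac{1}{M_{i}+m(s)} \, \rmd s. \label{eq:lower}
\end{equation}

\medskip

\noindent\textbf{Step 3: An estimate on each level set.}
Let $s$ be a regular value. By the divergence theorem, the Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{equation}
V(s)^{2} = \Big( \int_{\Gamma_{s}} x_{i}n_{i} \, \rmd\mH^{d-1} \Big)^{2} \le (M_{i}+m(s)) \int_{\Gamma_{s}} \frac{n_{i}^{2}}{\abs{\nabla v}} \, \rmd\mH^{d-1}. \label{eq:CS}
\end{equation}
In view of \eqref{eq:coarea}, it follows that
\begin{equation*}
\sum_{i=1}^{d} \frac{1}{M_{i}+m(s)} \le -\frac{V'(s)}{V(s)^{2}} = \Big( \frac{1}{V} \Big)'(s) \quad \text{for a.e.\ $s$.}
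\end{equation*}
The quotient $m/V$ tends to zero as $s \to 0$, by \eqref{eq:asymptotics}. It also tends to zero as $s \to 1$, because $V \ge \abs{K}>0$. Since $m'=-2V$, an integration by parts gives
\begin{equation*}
\int_{0}^{1} m \sum_{i=1}^{d} \frac{1}{M_{i}+m} \, \rmd s \le \int_{0}^{1} m \Big( \frac{1}{V} \Big)' \, \rmd s = -\int_{0}^{1} \frac{m'}{V} \, \rmd s = 2.
\end{equation*}
Together with \eqref{eq:lower}, this proves \eqref{eq:goal}.

\medskip

\noindent\textbf{Step 4: The case of equality.}
Suppose that equality holds in \eqref{eq:goal}. Since $m>0$ in $(0,1)$, for almost every $s$ we have equality in \eqref{eq:CS} for all $i$. For such $s$,
\begin{equation*}
n_{i} = \frac{V(s) \abs{\nabla v}}{M_{i}+m(s)} \, x_{i} \quad \text{on $\Gamma_{s}$, for $i=1,\dots,d$.}
\end{equation*}
Thus $n$ is a positive multiple of the gradient of the quadratic form $\sum_{i} x_{i}^{2}/(M_{i}+m(s))$. Every component of $\Gamma_{s}$ is therefore a level surface of this form. Moreover, $x \cdot \nabla v < 0$ on $\Gamma_{s}$, so a ray from the origin can meet $\Gamma_{s}$ only once. Hence $\Gamma_{s}$ is connected, and $K_{s}$ is an open ellipsoid whose axes are the coordinate axes.

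Finally, we let $s \nearrow 1$ along such values. The semiaxes of $K_{s}$ decrease, and their limits are positive because $\abs{K}>0$. The compact set $K = \bigcap_{s} K_{s}$ is then the closed ellipsoid with these limiting semiaxes.
\end{proof}

\end{document}
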